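\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Bad fibres of fibrations by rational curves]{Bad fibres of fibrations by singular rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every genus and every characteristic $p>0$, the bad fibres of the fibrations by singular rational curves whose generic fibre becomes smooth after at most two normalized Frobenius pullbacks. This covers all fibrations by rational curves of arithmetic genus $g\le 6$ or $g<(p^3-1)/2$, among them the fibrations by plane rational quartics in characteristic two.
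\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the degenerate fibres of fibrations $S\to B$ by rational curves. Here $S$ is a smooth projective surface and $B$ a smooth curve over an algebraically closed field $k$ of characteristic $p>0$, and the generic fibre $C$ is geometrically integral and geometrically rational. Let $g$ be the arithmetic genus of $C$.

If $g=0$ the surface is ruled, and every fibre arises from a line by blowups. If $g=1$ the fibration is quasi-elliptic \cite{BM76}. Up to multiplicity, its fibres are of Kodaira type II, IV, IV$^*$, II$^*$ for $p=3$, and II, III, I$_{2n}^*$, III$^*$, II$^*$ for $p=2$ (see \cite[Chapter~4]{CDL}).

For $g\ge2$ special families have been studied, for instance by Miyanishi \cite{Miy78} and Takeda \cite{Tak91}. Hilario and St\"ohr \cite{HS23,HS24} classified the generic fibres of the fibrations by plane rational quartics in characteristic two. They computed the bad fibres of three pencils, and raised the question of which bad fibres can occur in general. Hilario and Posva \cite{HP26} constructed normal models of some of these curves, and noted that the regular models remain poorly understood. We answer the question by a method that does not use equations and is not tied to a particular genus or characteristic.

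After blowing up, a fibre $F=\sum m_vE_v$ becomes a tree of smooth rational curves with normal crossings. Accordingly, a \emph{type} is a finite tree $\Gamma$ with at least two vertices, together with positive integers $m_v$ such that each
\[ b_v:=m_v^{-1}\textstyle\sum_{w\sim v}m_w \]
is an integer. Its \emph{genus} is defined by $2g-2=\sum m_v(d_v-2)$, where $d_v$ is the valence of $v$. Two types are \emph{equivalent} if they are related by blowups and blowdowns.

Let $C_n$ be the normalization of the $n$-th Frobenius pullback of $C$. The \emph{height} of $C$ is the least $n$ such that $C_n$ has genus zero. A type \emph{occurs in height $n$} if it is the type of a fibre of a fibration whose generic fibre has height $n$. This depends only on its equivalence class. By Lemma~\ref{basic}, the height is at most one if $2g+1<p^2$, and at most two if $2g+1<p^3$ or $g\le6$.

A function $a$ from the vertices of $\Gamma$ to $\FF_p$ is \emph{balanced} at $v$ if $b_va_v=\sum_{w\sim v}a_w$. Let $n_v(a)$ be the number of neighbours $w$ of $v$ with $a_w\ne0$, and put
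\[ \nu(a):=\sum_{a_v=0}m_v\,(n_v(a)-2)\;-\sum_{\substack{a_v\ne0\\ a\text{ not balanced at }v}}m_v. \]
In height one the classification is a finite numerical test.

\begin{thm}\label{one}
A type of genus $g\ge1$ occurs in height one if and only if
\begin{enumerate}[\upshape (i)]
\item $(p-1)\,\nu(a)\ge 2pg$ for some function $a$, and
\item either $\gcd(m_v)=1$, or $\gcd(m_v)=\min(m_v)=p$.
\end{enumerate}
\end{thm}

For height two we attach \emph{arrows} to some vertices of a type. Arrows have multiplicity $0$. They count as neighbours but not as vertices, and $e_v$ denotes the number of neighbours of $v$. A \emph{labelling} is an $\FF_p$-valued function $\al$ on the vertices and arrows which does not vanish at both ends of any edge, and which is balanced at every vertex $v$ with $\al_v\neq0$. Its degree is
\[ \deg\al:=\sum_{\al_v=0}m_v(e_v-2)-\sum_v m_v\cdot\#\{\text{arrows }w\sim v\text{ with }\al_w\ne0\}. \]

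An \emph{admissible tree} consists of a type $\Gamma$ of genus $g_1\ge1$ with arrows, two labellings $\al,\be$, and integers $\ka_v\ge0$ on the vertices and arrows, subject to the following conditions.
\begin{enumerate}[(A1)]
\item $(p-1)\deg\al=2pg_1$.
\item For an edge $vw$: if $\al_v\be_w\ne\al_w\be_v$ then $\ka_v=\ka_w=0$, and otherwise $\al_v\ka_w\ne\al_w\ka_v$ in $\FF_p$.
\item For a vertex $v$, the integer $\sum_{w\sim v}\ka_w-b_v\ka_v$ equals $2-e_v$ if $\al_v=\be_v=0$, and $e_v-2$ if $\al_v\be_v\ne0$.
\item For a vertex $v$ with $\al_v\be_v\ne0$, choose integers $c_w\equiv\al_w/\al_v$ with sum $b_v$. Then there are distinct points $z_w\in\PP^1$ and a differential with divisor $\sum_{w\sim v}(\ka_w-\ka_vc_w-1)z_w$, which is exact if $\ka_v>0$, and has residue $\be_w/\be_v-\al_w/\al_v$ at each $z_w$ if $\ka_v=0$.
\end{enumerate}
For $p=2$ the last condition follows from the others (Lemma~\ref{auto}), so admissibility is purely combinatorial.

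A labelling $\be$ defines a \emph{root type} $\Gamma^\be$. For an edge $vw$, take the convex hull of the non-zero points $(i,j)\in\Z_{\ge0}^2$ with $\be_vi+\be_wj=0$ in $\FF_p$. Replace the edge by the chain formed by those points that lie on the compact faces of the hull, with multiplicities $m_vi+m_wj$. The two ends of the chain take the places of $v$ and $w$. Finally delete the arrows. Thus $m_v$ is multiplied by $p$ exactly when $\be_v\ne0$. For $p=2$ the only new vertices are one of multiplicity $m_v+m_w$ on each edge with $\be_v=\be_w=1$.

\begin{thm}\label{two}
A type occurs in height two if and only if it is equivalent to the root type $\Gamma^\be$ of an admissible tree.
\end{thm}

\begin{thm}\label{quartic}
Let $p=2$. A type of genus three occurs in a fibration by plane rational quartics if and only if it is equivalent to $\Gamma^\be$, where $\Gamma$ has genus one and $(\Gamma,\al,\be,\ka)$ satisfies \textup{(A1)--(A3)}.
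\end{thm}

In arbitrary height a single identity settles a large class of types, including all star-shaped ones with $\gcd(m_v)=1$. Write $m'$ for the prime-to-$p$ part of $m$, and put $\chi'(\Gamma):=\sum m_v'(2-d_v)$.

\begin{thm}\label{all}
Every type occurring in a fibration by rational curves satisfies $\chi'=2$. Conversely, a type with $\chi'=2$ and $\gcd(m_v)=1$ occurs, provided that no two vertices of valence $\ge3$ are joined by a path on which all multiplicities are divisible by $p$.
\end{thm}

Theorems~\ref{two} and~\ref{quartic} generate the fibres in question by local rules. Unlike Theorem~\ref{one} they are not finite tests, since we do not bound the size of $\Gamma$ in terms of the given type. In height $\ge3$, the types not covered by Theorem~\ref{all} remain open.

For smooth generic fibres, Winters \cite{Win74} realized all types whose multiplicities are prime to $p$ by deforming the fibre. Such a deformation gives no control over geometric rationality. We instead glue a formal surface carrying one or two $p$-closed foliations, but no fibration. A degree computation shows that the quotient by the first foliation is ruled, and the fibration is pulled back from this quotient.

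The gluing follows the construction of complex foliations with prescribed Camacho--Sad indices \cite{CS82} by Lins Neto \cite{LN87}. Fibrations with moving cusps were obtained as quotients by vector fields in \cite{Tak91}. Condition (A4) is analogous to the differential data in the lifting theorems of Henrio \cite{Hen00} and Brezner--Temkin \cite{BT20} for wild separable covers.

\section{Fibrations by rational curves and their Frobenius pullbacks}

Put $R=k[[t]]$ and $K=k((t))$. Differentials are taken over $k$ unless stated otherwise. As $[K:K^p]=p$, a regular flat projective $R$-scheme of dimension two has a locally free sheaf of differentials of rank two, and we treat it as a smooth surface.

A \emph{foliation} on a smooth surface $X$ with function field $L$ is a subfield $L^p(f)$ with $f\notin L^p$. It is determined by the line $L\,df$, or by a derivation $\delta$ annihilating this line; the derivations that arise are those with $\delta^p\in L\delta$. For a normal crossing divisor $D$ we consider the invertible sheaf
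\[ N_D:=L\,df\cap\Omega_X^1(\log D). \]
The quotient $\pi:X\to Y$ is a finite homeomorphism of degree $p$ onto a normal surface with function field $L^p(f)$. By the formula of Rudakov and Shafarevich \cite{RS76} we have $\pi^*K_Y=pK_X-(p-1)N_\emptyset$.

Let $F$ be a fibre of genus $g$ with normal crossing support $E$, and write $N:=N_E$. Since $N-N_\emptyset$ is supported on $E$,
\begin{equation}\label{RS}
\pi^*K_Y\cdot F=p(2g-2)-(p-1)\,N\cdot F.
\end{equation}
The \emph{vertical} foliation is $L^p(t)$, where $t$ is a local parameter on the base. This is the function field of $C_1$. Hence, if $g_1$ is the genus of $C_1$, the vertical foliation satisfies
\begin{equation}\label{vert}
(p-1)\,N\cdot F=2p\,(g-g_1).
\end{equation}
If $L^p(f)$ is not vertical, then $L(f^{1/p})$ is the function field of a geometrically integral curve $C'$ with $C'_1=C$. Frobenius identifies this field with $L^p(f)$, so the left side of \eqref{RS} equals $2g(C')-2$.

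Bounds of the following kind are studied in detail in \cite{HS22}.

\begin{lem}\label{basic}
Let $C$ be geometrically rational of genus $g$ and height $n$. Then every normal crossing fibre is a tree of smooth rational curves. Moreover $2g+1\ge p^n$, and $g\ge2^n-1$ if $p=2$.
\end{lem}

\begin{proof}
By Tsen's theorem $C_n\cong\PP^1$. So the surface is the image of a smooth ruled surface under a generically purely inseparable morphism compatible with the fibrations. Such a morphism has connected fibres. The fibres of the ruled surface are simply connected and have rational components, hence so are their images.

Let $g\ge1$. The line bundle $\Omega^1_{C/k(B)}/\text{torsion}$ has degree $2g-2-N\cdot F$, where $N$ belongs to the vertical foliation. Its pullback to the geometric normalization $\PP^1$ maps non-trivially to $\Omega^1_{\PP^1}$. This map vanishes over the singular points, because they are unibranch. Hence $N\cdot F\ge2g+1$, which by \eqref{vert} means $2g+1\ge p(2g_1+1)$. For $p=2$ this gives $g\ge2g_1+1$. Now iterate.
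\end{proof}

The next lemma shows that it suffices to realize a type over $R$.

\begin{lem}\label{global}
Let $C$ be a regular geometrically integral projective curve over $K$, and let $X_0,\dots,X_n$ be regular projective $R$-models of $C_0=C,\dots,C_n$. Then there is a fibration of a smooth projective surface, with generic fibre $C'$, such that over some point of the base each $C_i'$ has a regular model with the same special fibre as $X_i$. If $C$ is a plane quartic, then $C'$ can be taken to be one.
\end{lem}

\begin{proof}
Let $A$ be the henselization of $k[t]_{(t)}$. The $X_i$ descend to flat projective schemes over a finitely generated $A$-subalgebra $A'\subset R$. Enlarge $A'$ and choose $0\ne a\in A'$ so that over $A'[1/a]$ the fibres are geometrically integral, the maps $C_i\to C^{(p^i)}$ extend to fibrewise birational morphisms, and the plane embedding extends.

By Greenberg's approximation theorem \cite{Gr66}, for each $r$ there is an $A$-homomorphism $A'\to A$ congruent to the inclusion modulo $t^r$. Take $r>\max(1,\ord a)$. The resulting $A$-schemes agree with the $X_i$ modulo $t^2$, so they are regular. Their generic fibres are therefore the normalized Frobenius pullbacks of the first one. Descend to an \'etale neighbourhood of $t=0$, compactify and resolve.
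\end{proof}

\section{Foliations along a fibre}

We call a foliation \emph{logarithmic} along $D$ if $N_D$ is a subbundle of $\Omega^1(\log D)$. A component of $D$ is \emph{invariant} if the residue of $N_D$ along it is not identically zero. Local coordinates are formal.

\begin{lem}\label{normal}
Let a foliation be logarithmic along $D$ at a closed point. In suitable coordinates, $N_D$ is generated by
\begin{enumerate}[\upshape (a)]
\item $\dlog(x^ay^b)$ with $(a:b)\in\PP^1(\FF_p)$, at a crossing $D=\{xy=0\}$;
\item $\dlog x$, or $y\dlog(x^cy)$ with $c\in\FF_p$, at a smooth point $D=\{x=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta$ generate the annihilator of $N_D$ in the logarithmic tangent bundle. In case (a) we may assume, by symmetry and scaling, that $\delta y=y$. Then $\delta^p=\delta$, so $\delta$ is diagonalizable with eigenvalues in $\FF_p$. It preserves the ideal $(x)$, which is therefore generated by an eigenvector.

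In case (b) write $\delta=Ax\partial_x+B\partial_y$. If $B$ is a unit we may assume $\delta y=1$, so that $\delta^p=0$. Then $\sum_{i<p}(-y)^i\delta^i(x)/i!$ generates $(x)$ and is killed by $\delta$. Otherwise we may assume $\delta x=x$. Then $\delta^p=\delta$ and $\delta$ preserves the maximal ideal, so $y$ can be chosen to be an eigenvector.
\end{proof}

We call $(a:b)$ the \emph{label} of the crossing. The branch $x=0$ is invariant exactly when $a\ne0$. A point as in (b) with $c\ne0$ is called \emph{exceptional}. These normal forms are determined by the restriction of the subbundle $N_D$ to $D$. A logarithmic foliation without exceptional points is called \emph{reduced}. This property is preserved by blowing up crossings.

Now let $D$ consist of the support $E$ of a fibre of type $\Gamma$ and finitely many transversal branches, which we record as arrows. Denote by $z_w$ the crossings on $E_v$.

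\begin{lem}\label{CS}
Suppose that the residue $N_D|_{E_v}\to\OO_{E_v}$ is an isomorphism, and let $(1:c_w)$ be the label at $z_w$. Then $\sum c_w=b_v$ in $\FF_p$. Lift the $c_w$ to integers with sum $b_v$, and let $f$ be a rational section of the conormal bundle of $E_v$ with divisor $\sum c_wz_w$. Then $\dlog f$ is the section of $N_D|_{E_v}$ with residue $1$.
\end{lem}

\begin{proof}
Let $\omega$ be the section with residue $1$. The conormal bundle has degree $b_v$. A rational section $f$ of it, with divisor $\sum n_wz_w$, defines a section $\dlog f$ of $\Omega^1(\log D)|_{E_v}$ with residue $1$. The difference $\omega-\dlog f$ is a differential on $\PP^1$ with at most simple poles and with residues $c_w-n_w$. The residues add up to zero, and the differential vanishes if they all vanish.
\end{proof}

Since $\Gamma$ is a tree, the labels of a reduced foliation can be written as $(\al_v:\al_w)$ for a single function $\al$, and by the lemma $\al$ is a labelling. The bundle $N_D|_{E_v}$ is trivial if $\al_v\ne0$, and equals $\Omega^1_{E_v}(\sum z_w)$ otherwise. Moreover $N_D-N$ is the sum of the invariant arrows. Therefore
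\begin{equation}\label{degree}
N\cdot F=\deg\al.
\end{equation}

\begin{lem}\label{root}
Let $L^p(f)$ be a non-vertical reduced foliation with labelling $\be$. Then the curve with function field $L(f^{1/p})$ has a regular model whose fibre is of type $\Gamma^\be$.
\end{lem}

\begin{proof}
Locally we normalize in the extension generated by a $p$-th root of $x$, of $y$, or of $x^{\be_v}y^{\be_w}$. In the first two cases the result is smooth, with smooth reduced fibre. In the third it is the toric singularity of the positive quadrant in the lattice $\{\be_vi+\be_wj\equiv0 \bmod p\}$. Its minimal resolution is the chain in the definition of $\Gamma^\be$, and $t$ has order $m_vi+m_wj$ along the curve indexed by $(i,j)$.
\end{proof}

Let $\lam\ne\mu$ be foliations that are logarithmic along $D$, with local generators $\omega_\lam,\omega_\mu$. Their \emph{tangency divisor} $T$ is the divisor of $\omega_\lam\wedge\omega_\mu$ as a section of $\Omega^2(\log D)$. The following rigidity statement is what makes gluing possible in height two.

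\begin{lem}\label{pair}
Suppose that at a crossing $T$ is defined by $x^iy^j$. If the two labels differ then $i=j=0$. If both equal $(a:b)$ then $aj\ne bi$ in $\FF_p$. In either case the formal germ of $(D,\lam,\mu)$ is determined up to isomorphism by the labels and by $(i,j)$.
\end{lem}

\begin{proof}
We use the following remark. If the exponents of two monomials are linearly independent modulo $p$, then by multiplying $x$ and $y$ by units we can multiply the two monomials by any prescribed units. Together with Lemma~\ref{normal} this settles the case of distinct labels.

Let both labels be $(1:c)$, with $c\in\Z$. Then $\omega_\lam=\dlog f$ and $\omega_\mu=\dlog(fu)$, where $f=xy^c$ and $u$ is a unit. The divisor $T$ is defined by $\delta u$, where $\delta=y\partial_y-cx\partial_x$. The monomials are eigenvectors of $\delta$, and $x^iy^j$ occurs in $\delta u$. Hence $j\not\equiv ci$.

Write $u=u_0+u_1$, where $u_0$ collects the monomials killed by $\delta$. Then $u_0$ is a unit, and $\dlog(fu_0)$ still defines $\lam$. The series $u_1$ involves the same monomials as $\delta u$, so $u_1/u_0$ is $x^iy^j$ times a unit. By the remark there are coordinates in which
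\begin{equation}\label{nf}
\omega_\lam=\dlog(xy^c),\qquad \omega_\mu=\dlog\bigl(xy^c(1+x^iy^j)\bigr).\qedhere
\end{equation}
\end{proof}

\begin{prop}\label{resolve}
Let $\lam\ne\mu$ be foliations on a smooth projective fibred surface, and fix a fibre. After blowups over this fibre, and after adding arrows, both foliations are reduced along $D$ and $T$ is supported on $D$, at every point of the fibre.
\end{prop}

\begin{proof}
First, a logarithmic foliation stays logarithmic under a blowup if the exceptional curve is added to $D$. At a crossing this is clear. At a smooth point of $D$, a generator $A\dlog x+B\,dy$ becomes
\[ (A+xy'B)\dlog x+xB\,dy'\quad\text{and}\quad A\dlog x'+(A+yB)\dlog y \]
in the charts $y=xy'$ and $x=x'y$. If $A$ is a unit these forms do not vanish. Otherwise $B$ is a unit, and they do not vanish after division by $x$ and $y$ respectively. The computation at a point off $D$ is similar.

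Secondly, $D$ can be enlarged by any curve. After blowups we only need to treat a branch $y=0$ crossing $D=\{x=0\}$. If $A$ is a unit or is divisible by $y$, the foliation is logarithmic along $xy=0$. Otherwise a blowup lowers the order of $A(x,0)$ by one, by the first formula above, and we conclude by induction.

By Giraud's theorem \cite{Gir83}, the differential of a function that is not a $p$-th power becomes, after point blowups, locally the product of a monomial and a nowhere vanishing section of $\Omega^1(\log D')$, for some normal crossing divisor $D'$. Apply this near the singular points of both foliations. By the first two steps we may then assume that both are logarithmic along a divisor $D$ containing $E$ and all curves of tangency.

It remains to remove the exceptional points. Let $\omega_\lam=y\dlog(x^cy)$ with $c\ne0$, and put $H=\{y=0\}$. The curve $x=0$ is $\mu$-invariant, since otherwise the restriction of $\omega_\lam\wedge\omega_\mu$ to it would have an isolated zero at the point, and $T$ would not be supported on $D$. If the point is not exceptional for $\mu$, we simply add $H$ to $D$. If it is, let $H'$ be the corresponding branch for $\mu$. When $H=H'$ we add this branch. Otherwise we blow up until $H$ and $H'$ are separated. Each centre is a crossing both of $D+H$ and of $D+H'$. So afterwards $\lam$ can only be exceptional on $H$ and $\mu$ only on $H'$, and the previous case applies.
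\end{proof}

\section{Fibres of fibrations of height one}

By a \emph{formal surface} we mean a noetherian formal $k$-scheme whose reduced subscheme $E$ is a connected projective curve with smooth components, and whose completed local rings at closed points are $k[[x,y]]$, with $E$ defined by $x$ or $xy$. Its affine rings are regular and finite over their subrings of $p$-th powers. So foliations, quotients, formula \eqref{RS} and the local results above carry over.

\begin{lem}\label{glue}
Let formal surfaces $U_i$ with reduced curves $E_i$ be indexed by the vertices of a tree. For each edge $ij$ choose branches $H_{ij}\subset U_i$ and $H_{ji}\subset U_j$, transversal to $E_i$ and $E_j$ at distinct smooth points. Choose also an isomorphism of the two completed local rings that takes $(E_i,H_{ij})$ to $(H_{ji},E_j)$. Then there is a formal surface $\fS$, in which the $E_i$ cross according to the tree, whose completion along $E_i$ is $U_i$. Functions and logarithmic foliations on the $U_i$ that are matched by the isomorphisms glue to $\fS$.
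\end{lem}

\begin{proof}
Glue the schemes $nE_i$ along the closed subschemes with rings $k[[x,y]]/(x^n,y^n)$. At a glued point the resulting scheme $S_n$ has the completed local ring
\[ k[[x,y]]/(x^n)\times_{k[[x,y]]/(x^n,y^n)}k[[x,y]]/(y^n)=k[[x,y]]/(x^ny^n). \]
So the $S_n$ are the infinitesimal neighbourhoods of $S_1$ in a formal surface. Functions are morphisms to the affine line, and line subbundles of $\Omega^1(\log D)$ are sections of a $\PP^1$-bundle. Both glue by the universal property of $S_n$. The condition $\delta^p\wedge\delta=0$ can be checked in the completed local rings.
\end{proof}

Our standard piece $U_v$ is the completion of the total space of $\OO_{\PP^1}(-b_v)$ along the zero section. We use a coordinate $z$ on the base and a fibre coordinate $s$; near $z=\infty$ the zero section is defined by $sz^{b_v}$. Choose distinct finite points $z_w$, one for each neighbour of $v$, and mark the branches $z=z_w$. Given a labelling $\al$, the \emph{standard foliation} on $U_v$ is defined by $dz$ if $\al_v=0$, and otherwise by $\dlog f_\al$, where
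\[ f_\al=s\prod_{w\sim v}(z-z_w)^{c_w},\qquad c_w\equiv\al_w/\al_v,\quad \sum c_w=b_v. \]
It is reduced, with label $(\al_v:\al_w)$ at $z_w$. By Lemmas~\ref{normal} and~\ref{glue}, \emph{every labelling of a type is realized by a reduced foliation on a formal surface.} On this surface $F=\sum m_vE_v$ satisfies $F\cdot E_v=0$ and $K_\fS\cdot F=2g-2$.

To produce a fibration we adapt an argument of Artin \cite{Art62}.

\begin{lem}\label{ruled}
Let $P$ be a formal surface and $G$ an effective divisor whose support is the whole reduced curve. Suppose that $G$ has degree zero on all components and that $K_P\cdot G=-2c<0$. Then $c$ is an integer, and $G=c\divv(t)$ for a function $t$ that has a simple zero along some component.
\end{lem}

\begin{proof}
We first argue in the lattice spanned by the components. If there are several, they have negative squares, and one of them, say $A$, has $K_P\cdot A<0$. Since $A^2+K_P\cdot A\ge-2$, we get $A^2=K_P\cdot A=-1$. Pass to $A^\perp$, with the basis $A_j+(A_j\cdot A)A$. This basis again satisfies the adjunction inequality, so we can repeat. We end with a single class $G_0$, for which $G_0^2=0$ and $K_P\cdot G_0=-2$. It has a coefficient equal to $1$, and $G=cG_0$.

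If $Z=\bar Z+rA$ with $\bar Z\in A^\perp$, then
\[ (K_P+Z)\cdot Z=(K_P+\bar Z)\cdot\bar Z-r(r+1). \]
By induction $(K_P+Z)\cdot Z<0$ for every $Z>0$. So $Z$ has a component $A'$ with $(K_P+Z)\cdot A'<0$. The kernel $\OO_{A'}(A'-Z)$ of $\OO_Z\to\OO_{Z-A'}$ then has degree greater than $2g(A')-2$. By induction on $Z$ we obtain $H^1(\OO_Z)=0$.

Hence every line bundle on $Z$ of degree zero on all components is trivial. This applies to $\OO(-G_0)$ on $Z=nG_0$ for every $n$. The spaces of sections are finite-dimensional, so by the Mittag-Leffler argument $\OO(-G_0)$ has a global generator $t$.
\end{proof}

\begin{prop}\label{key}
Let $\fS$ be a formal surface whose type has genus $g\ge1$, with a reduced foliation such that
\[ 2c:=(p-1)\,N\cdot F-p(2g-2)>0. \]
Then $c$ is an integer dividing $p\gcd(m_v)$. If $c=p$, then $\fS$ is the completion of a regular projective $R$-model of a curve of height one, its special fibre is $F$, and the foliation is the vertical one.
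\end{prop}

\begin{proof}
Let $\pi:\fS\to Y$ be the quotient. Its singularities are toric; let $P\to Y$ be their resolution. The $p$-th powers of the local equations of $F$ define a Cartier divisor on $Y$. By \eqref{RS}, its pullback $G$ to $P$ satisfies $K_P\cdot G=\pi^*K_Y\cdot F=-2c$. The function $t$ of Lemma~\ref{ruled} descends to the normal surface $Y$, and on $\fS$ it has the divisor $(p/c)F$. This proves the first assertion.

Let $c=p$. Through $t$, the formal schemes $\fS$, $Y$ and $P$ are proper and flat of relative dimension one over $R$. By Grothendieck's existence theorem they come from projective $R$-schemes, as do the morphisms between them and the foliation. The generic fibre of $P$ has canonical degree $-2$ and a rational point, so its function field is $K(x)$.

The function field $L$ belonging to $\fS$ is purely inseparable of degree $p$ over $K(x)$. If $t\in L^p$, then $L=K^{1/p}(x)$ and $K_\fS\cdot F<0$, contrary to $g\ge1$. Hence $L$ is the function field of a geometrically integral curve over $K$, and $L^p(t)=K(x)$.
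\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Suppose that the type occurs in height one. The preimage of a rational point of $C_1\cong\PP^1$ gives an effective horizontal divisor $Z$ with $\sum m_v\,Z\cdot E_v=p$. This implies (ii).

By \eqref{vert} the vertical foliation has $(p-1)N\cdot F=2pg$. We construct a function $a$ with $\nu(a)\ge N\cdot F$. Call an invariant component \emph{good} if the residue of $N$ has no zero on it. At every crossing on a good component the foliation is logarithmic, and so has a label. Since $\Gamma$ is a tree, there is a function $a$ that vanishes exactly on the non-invariant components and induces all these labels. We compare the terms of $\nu(a)$ with the numbers $m_v\,N\cdot E_v$.
\begin{itemize}
\item If $E_v$ is good, then $N\cdot E_v=0$, and $a$ is balanced at $v$ by Lemma~\ref{CS}.
\item If $E_v$ is invariant but not good, then $N\cdot E_v\le-1$.
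\item If $E_v$ is not invariant, then $N|_{E_v}$ injects into $\Omega^1_{E_v}(\sum z_w)$, which has degree $d_v-2$. At a crossing with another non-invariant component, a generator $A\dlog x+B\dlog y$ has $x\mid A$ and $y\mid B$, so the injection vanishes there. Hence $N\cdot E_v\le n_v(a)-2$.
\end{itemize}
Summing over $v$ gives (i).

Conversely, assume (i) and (ii). Blow up each edge $vw$ with $a_v=a_w=0$, and give the new vertex the value $1$. This vertex has multiplicity $m_v+m_w$ and is not balanced, while $n_v$ and $n_w$ increase by one. So $\nu(a)$ is unchanged. Next attach to each unbalanced vertex with $a_v\ne0$ one arrow whose value restores the balance. We obtain a labelling of degree $\nu(a)$, which we realize on a formal surface. By \eqref{degree} and (i), the integer $c$ of Proposition~\ref{key} is at least $p$. If $c=p$ we are done.

Otherwise $\gcd(m_v)=p$ and $c=p^2$. Apply the proposition to the same formal surface with the multiplicities $m_v/p$, whose genus is still positive. It shows that the foliation is defined by a function $t$ with divisor $F/p$. By (ii) there is a vertex with $m_v=p$. There $t$ has a simple zero, so $a_v\ne0$. Attach two more arrows to $v$, with the values $1$ and $-1$. The degree of the labelling drops by $2p$, so $c$ drops by $p(p-1)$. The new labelling has $c=p$, and the proposition applies to it.
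\end{proof}

As an illustration, let $p=2$ and consider I$_n^*$. This is a chain $v_0,\dots,v_n$ of multiplicity $2$, with two leaves of multiplicity $1$ at each end. Only $v_0$ and $v_n$ can contribute positively to $\nu(a)$, and together they contribute at most $4$. To reach $\nu(a)=4$, the values on the chain must be $0,1,0,\dots,1,0$. We recover the fact that I$_n^*$ is a quasi-elliptic fibre exactly when $n$ is even.

\section{Fibres of fibrations of height two}

\begin{proof}[Proof of Theorem~\ref{two}]
\emph{Necessity.} Let $C$ have height two, and let $Y$ be a smooth fibred surface with generic fibre $C_1$. It carries the vertical foliation $\lam$, and a second foliation $\mu\neq\lam$ formed by the $p$-th powers of the functions on $C$. Apply Proposition~\ref{resolve}. Let $\Gamma$ be the resulting type with arrows, $\al$ and $\be$ the labellings of $\lam$ and $\mu$, and $\ka$ the multiplicities of $T$. By Lemma~\ref{root} the given fibre is equivalent to $\Gamma^\be$.

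Condition (A1) follows from \eqref{vert} and \eqref{degree}, and (A2) from Lemma~\ref{pair}. The integer in (A3) is $T\cdot E_v$. This is the degree $e_v-2$ of $\Omega^2(\log D)$ on $E_v$, minus the degrees of the two bundles $N_D$. This gives (A3).

For (A4), normalize $\omega_\lam$ and $\omega_\mu$ to have residue $1$ along $E_v$. If $\ka_v=0$, then $(\omega_\mu-\omega_\lam)|_{E_v}$ is the required differential. Let $\ka_v>0$. The leading term of $\omega_\lam\wedge\omega_\mu$ along $E_v$ is a section of $\Omega^1_{E_v}(\sum z_w)\otimes\OO(-\ka_vE_v)$ with divisor $\sum\ka_wz_w$. Divide it by $f^{\ka_v}$, with $f$ as in Lemma~\ref{CS}. We obtain a differential $\eta$ with the required divisor. In the coordinates \eqref{nf} at one point $z_w$, the leading term is
\[ (xy^{c_w})^{\ka_v}\,d\bigl(y^{\ka_w-\ka_vc_w}\bigr). \]
By Lemma~\ref{CS} the ratio of $f$ and $xy^{c_w}$ on $E_v$ has zero differential, so it is a $p$-th power. Hence the Cartier operator kills $\eta$, that is, $\eta$ is exact.

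\medskip
\emph{Sufficiency.} Let an admissible tree be given. For each vertex $v$ we construct a piece with two reduced foliations having the prescribed labels and tangency divisor. Write $\ka=\ka_v$.

(a) If exactly one of $\al_v,\be_v$ vanishes, take the two standard foliations on $U_v$. They are nowhere tangent, and by (A2) all the prescribed multiplicities are zero.

(b) If $\al_v\be_v\ne0$ and $\ka=0$, take the standard foliations, with the points $z_w$ given by (A4). Then $\dlog f_\al\wedge\dlog f_\be=\dlog s\wedge\eta$, where $\eta=\dlog(f_\be/f_\al)$. This $\eta$ is the differential of (A4), since both have simple poles with the same residues.

(c) If $\al_v=\be_v=0$, then $p\nmid\ka$ by (A2). This time put one of the points $z_w$ at infinity, and take the foliations defined by the functions
\[ z\qquad\text{and}\qquad h=z+s^\ka\prod_{z_w\ne\infty}(z-z_w)^{\ka_w+1}. \]
At a finite $z_w$ we have $h-z_w=y(1+u\,x^\ka y^{\ka_w})$, where $x=s$, $y=z-z_w$ and $u$ is a unit. By (A3) the same expression holds for $1/h$ at infinity, with $x=sz^{b_v}$ and $y=1/z$. At all other points $dz\wedge dh$ is a unit times $s^\ka\,dz\wedge\dlog s$.

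(d) Let $\al_v\be_v\ne0$ and $\ka>0$. Let $\eta$ be the exact differential of (A4), with all $z_w$ finite, and put $f=f_\al$. The integers $n_w=\ka_w-\ka c_w$ are prime to $p$ by (A2). By subtracting suitable $p$-th powers from a primitive of $\eta$ we obtain two primitives $\psi_0$ and $\psi_\infty$. The first is regular on $\mathbb A^1\setminus\{z_w\}$ and has order $n_w$ at each $z_w$. The second is regular on $\PP^1\setminus\{z_w\}$.

Over $\mathbb A^1$ (for $i=0$) and over $\PP^1\setminus\{z_w\}$ (for $i=\infty$) consider the pair
\[ \dlog f,\qquad \dlog\bigl(f(1+f^\ka\psi_i)\bigr). \]
Both foliations are reduced, with the right labels. Their wedge product is a unit times $f^\ka\dlog f\wedge\eta$, so the tangency divisor is the prescribed one.

On the overlap, $(f,\psi_0)$ are \'etale coordinates and $\psi_\infty=\psi_0+\theta^p$ with $\theta$ regular. Put $u=1+f^\ka\theta^p$. There is a unique automorphism of the formal overlap that is the identity on $E_v$ and satisfies
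\[ f\mapsto fu,\qquad \psi_0\mapsto\psi_0u^{-\ka-1}. \]
It preserves the first foliation, because $du$ is a multiple of $df$. It takes $f(1+f^\ka\psi_0)$ to $f(1+f^\ka\psi_\infty)$, and it acts trivially on the conormal bundle. Gluing the two charts by it gives the required piece.

By Lemma~\ref{pair}, the two germs belonging to an edge are isomorphic. Lemma~\ref{glue} yields a formal surface of type $\Gamma$ with two distinct reduced foliations $\lam$ and $\mu$. By (A1), \eqref{degree} and Proposition~\ref{key}, it is the completion of a model $Y$ of a curve of height one, and $\lam$ is vertical. The foliation $\mu$ algebraizes as well and is not vertical. Its field of $p$-th roots defines a curve of height two, which by Lemma~\ref{root} has a fibre of type $\Gamma^\be$. We conclude by Lemma~\ref{global}.
\end{proof}

\section{Fibres of fibrations of arbitrary height}

\begin{proof}[Proof of Theorem~\ref{all}]
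The number $\chi'$ is unchanged by blowups. It is also unchanged on passing from $\Gamma$ to $\Gamma^\be$. Indeed, the old vertices keep their numbers $m_v'$, and the vertices inserted between them have valence two. A non-empty chain produced by an arrow at $v$ ends in a point $(1,j)$, which has multiplicity $m_v$. By Proposition~\ref{resolve} and Lemma~\ref{root}, the fibres belonging to $C,C_1,C_2,\dots$ therefore all have the same $\chi'$. For a ruled surface $\chi'=2$, and the first assertion follows.

For the converse we may assume that $\Gamma$ has a vertex of valence $\ge3$, since otherwise it is a fibre of a ruled surface. Delete the edges whose two multiplicities are not both divisible by $p$. Along a chain, the greatest common divisor of consecutive multiplicities is constant. So by hypothesis each remaining connected part consists of a centre $v$ and some, possibly no, complete chains running from $v$ to leaves.

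For such a part, start from the total space of $\OO_{\PP^1}(-b_v)$ with the function
\[ t=s^{m_v}\prod_{w\sim v}(z-z_w)^{m_w}. \]
For each chain $w=w_1,\dots,w_r$ of the part, enlarge this surface torically over $z_w$, in the coordinates $(z-z_w,s)$. Use the rays $\rho_0=(0,1)$, $\rho_1=(1,0)$ and $\rho_{i+1}=b_{w_i}\rho_i-\rho_{i-1}$ for $i\le r$. Apart from $\rho_0$ they have positive first coordinate, because the chain is negative definite. We obtain a smooth $\mathbb G_m$-surface $W_v$ over $\PP^1$. The homogeneous function $t$ has order $m_{w_i}$ along $\rho_i$ and order $0$ along $\rho_{r+1}$.

At a deleted edge one exponent is prime to $p$, so $t=x^{m_v}y^{m_w}$ in suitable coordinates on both sides. Glue the completions of the $W_v$ and the functions $t$ by Lemma~\ref{glue}, and algebraize. This gives a regular $R$-model $X$ of type $\Gamma$. Its generic fibre $C$ is geometrically integral because $\gcd(m_v)=1$.

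Let $q=p^n$ exceed all the $m_v$. The normalization of $X^{(q)}$ in the function field of $C_n$ is a normal model of $C_n$. It has the same completed local rings as the normalizations of the $W_v^{(q)}$ in $k(s^q,z^q,t)$. This field is generated by homogeneous elements, so these normalizations are normal $\mathbb G_m$-surfaces over a smooth curve. Hence they are \'etale locally toric \cite[Chapter~IV, \S1]{KKMS}, and their resolution only inserts chains.

So in the resulting type $\Gamma_n$, every vertex of valence $\ge3$ is the image of a centre $v$. The valuation $\ord_s$ has value group $q\Z+m_v\Z$ on $k(s^q,z^q,t)$, so this image has multiplicity $m_v'$. The multiplicity of a leaf divides that of the nearest vertex of valence $\ge3$. Thus all vertices of $\Gamma_n$ of valence $\ne2$ have multiplicity prime to $p$. By the first paragraph, which applies through Lemma~\ref{global},
\[ 2-2g(C_n)=\chi'(\Gamma_n)=\chi'(\Gamma)=2. \]
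Hence $C$ is geometrically rational.
\end{proof}

\section{Plane rational quartics in characteristic two}

In this section $p=2$.

\begin{lem}\label{auto}
Conditions \textup{(A2)} and \textup{(A3)} imply \textup{(A4)}.
\end{lem}

\begin{proof}
By (A3) the divisor in (A4) has degree $-2$. If $\ka_v>0$, then by (A2) all its coefficients are even. So it is the divisor of a differential $h^2dz=d(h^2z)$.

Let $\ka_v=0$. By (A2), $\ka_w=0$ at the $r$ neighbours where the prescribed residue is $1$, and $\ka_w$ is odd at the others. Choose finite points $z_w$ for the neighbours with $\ka_w>1$, and put $Q=\prod(z-z_w)^{(\ka_w-1)/2}$. This polynomial has degree $(r-2)/2$. The polynomial $P=zQ^2+1$ is separable, since $P'=Q^2$. So $dP/P$ has the prescribed zeros and $r$ simple poles of residue $1$. The points with $\ka_w=1$ can be placed anywhere else.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quartic}]
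A regular geometrically rational plane quartic has height two and $g_1=1$ \cite[Section~2]{HS24}. So necessity follows from the proof of Theorem~\ref{two}. Conversely, that proof and Lemma~\ref{auto} give a model $Y$ over $R$ with function field $L$ and a reduced foliation $L^2(f)$. The curve $C$ with function field $L(\sqrt f)$ has $g=3$, $g_1=1$ and the required fibre. If $C$ is not hyperelliptic, it is a plane quartic by \cite[Theorem~1.1]{HS24}.

Suppose that $C$ is hyperelliptic. By \cite[Remark~2.10]{HS24} its function field has one of the normal forms in Theorem~2.1, Theorem~2.5(c) or Remark~2.6 of that paper, with vanishing coefficient $B_1$, $c_4$ or $c_1$ respectively. This coefficient occurs only in the last equation $y^2=f$, and it occurs linearly. Any non-zero value of it gives a non-hyperelliptic function field of genus three. So, for a suitable choice of the generator $f$, there is $f'\in L$ such that $L(\sqrt{f+\varepsilon f'})$ is the function field of a regular plane quartic for all $\varepsilon\in K^*$.

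Take $\varepsilon=t^{2n}$ with $n$ large. We claim that the type of the fibre does not change. View $df$ and $df'$ as rational sections of the rank two bundle $\Omega^1_Y|_{C_1}$. They are independent, since otherwise the field would not depend on $\varepsilon$. Hence, for all but finitely many $n$,
\[ \ord(df+\varepsilon\,df')=\min(\ord df,\ \ord df') \]
at every closed point of $C_1$. The divisors of $df$ and of $df+\varepsilon\,df'$ have the same degree, because by \eqref{RS} this degree is determined by $g$ and $g_1$. It follows that $\ord df'\ge\ord df$ everywhere on $C_1$.

Let $h\,df$ be a local generator of $N_E$ on $Y$. It vanishes nowhere as a section of $\Omega_Y^1(\log E)$. By the above, $h\,df'$ has poles only along $E$. So for large $n$ the form $h(df+\varepsilon\,df')$ is a section of $\Omega_Y^1(\log E)$ congruent to $h\,df$ modulo $t$. The new foliation is therefore logarithmic along $E$, and has the same normal forms in Lemma~\ref{normal} as the old one. By Lemma~\ref{root} the two double covers have fibres of the same type. We conclude by Lemma~\ref{global}.
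\end{proof}

We close with two examples, both with $\ka=0$.

Let $\Gamma$ be the type III: a centre of multiplicity $4$ with leaves of multiplicities $1,1,2$. Attach an arrow to the first leaf. Let $\al$ equal $1$ exactly on the three leaves, and let $\be$ equal $1$ exactly on the centre, the first leaf and the arrow. This tree is admissible. Its root type has a centre of multiplicity $8$ and arms $(5,2,1)$, $(1)$ and $(2)$. Contracting the curves of multiplicities $8$ and $5$ gives the fibre $W+2E_1+2E_2+E_3$, with $W^2=-6$, found in \cite[Section~5]{HS24}.

Now let $\Gamma$ be I$^*_{2n}$, without arrows. Let $\al$ vanish exactly on $v_0,v_2,\dots,v_{2n}$, and put $\be=1-\al$. The root type is a chain with multiplicities $4,2,4,\dots,2,4$ and two leaves of multiplicity $1$ at each end. It has genus three, and its relatively minimal model has $n+4$ components. So every $n\ge0$ gives a different bad fibre of a fibration by plane rational quartics.

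\begin{thebibliography}{KKMS}

\bibitem[Art62]{Art62} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[BM76]{BM76} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. \textbf{35} (1976), 197--232.

\bibitem[BT20]{BT20} U. Brezner and M. Temkin, \emph{Lifting problem for minimally wild covers of Berkovich curves}, J. Algebraic Geom. \textbf{29} (2020), 123--166.

\bibitem[CS82]{CS82} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. \textbf{115} (1982), 579--595.

\bibitem[CDL]{CDL} F. Cossec, I. Dolgachev and C. Liedtke, \emph{Enriques surfaces I}, Springer, 2025.

\bibitem[Gir83]{Gir83} J. Giraud, \emph{Forme normale d'une fonction sur une surface de caract\'eristique positive}, Bull. Soc. Math. France \textbf{111} (1983), 109--124.

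\bibitem[Gre66]{Gr66} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966), 59--64.

\bibitem[Hen00]{Hen00} Y. Henrio, \emph{Arbres de Hurwitz et automorphismes d'ordre $p$ des disques et des couronnes $p$-adiques formels}, preprint, 2000.

\bibitem[HP26]{HP26} C. Hilario and Q. Posva, \emph{Fibered surfaces associated to some regular non-smooth curves in characteristic $2$}, arXiv:2612.30846.

\bibitem[HS22]{HS22} C. Hilario and K.-O. St\"ohr, \emph{On regular but non-smooth integral curves}, arXiv:2211.16962.

\bibitem[HS23]{HS23} C. Hilario and K.-O. St\"ohr, \emph{Fibrations by plane quartic curves with a canonical moving singularity}, arXiv:2306.08579.

\bibitem[HS24]{HS24} C. Hilario and K.-O. St\"ohr, \emph{Fibrations by plane projective rational quartic curves in characteristic two}, arXiv:2409.05464, version of October 10, 2025.

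\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. \textbf{339}, Springer, 1973.

\bibitem[LN87]{LN87} A. Lins Neto, \emph{Construction of singular holomorphic vector fields and foliations in dimension two}, J. Differential Geom. \textbf{26} (1987), 1--31.

\bibitem[Miy78]{Miy78} M. Miyanishi, \emph{Lectures on curves on rational and unirational surfaces}, Tata Institute of Fundamental Research, 1978.

\bibitem[RS76]{RS76} A. N. Rudakov and I. R. Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 1269--1307.

\bibitem[Tak91]{Tak91} Y. Takeda, \emph{Fibrations with moving cuspidal singularities}, Nagoya Math. J. \textbf{122} (1991), 161--179.

\bibitem[Win74]{Win74} G. B. Winters, \emph{On the existence of certain families of curves}, Amer. J. Math. \textbf{96} (1974), 215--228.

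\end{thebibliography}

\end{document}
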